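\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Cli}{\mathsf{C}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Whi}{\mathsf{Whi}}
\newcommand{\Cro}{\mathsf{Cro}}
\newcommand{\WNC}{\mathsf{WNC}}
\newcommand{\Bub}{\mathsf{Bub}}
\newcommand{\Deg}{\mathsf{Deg}}
\newcommand{\Inf}{\mathsf{Inf}}
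\newcommand{\Acy}{\mathsf{Acy}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\Fo}{\mathsf{For}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\Luc}{\mathsf{Luc}}
\newcommand{\Rat}{\mathsf{Rat}}
\newcommand{\BC}{\mathrm{Bar}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Def}[1]{\emph{#1}}

\title{Koszulity of operads of decorated cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giraudo associated with each unitary magma $\M$ an operad $\Cli\M$ of polygons
with labeled chords, together with a hierarchy of suboperads and quotients. He
proved that the noncrossing suboperad is Koszul when $\M$ is finite. We remove
both restrictions: $\Cli\M$ itself is Koszul for every $\M$, with an explicit
quadratic presentation. We then decide Koszulity for every member of the
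hierarchy. The members that fail are not even quadratic, and we find the exact
degree of their relations. We also present the operad of involutions and realize
the Koszul dual of the noncrossing operad. Finally, we study the image of
$\Cli\Z$ in the operad of rational functions. This image is not quadratic, but
for each integer $\ell$, its suboperad of functions of degree $\ell(n-1)$ in
arity $n$ is Koszul and is free over its binary part.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Two polygons carrying chords can be glued along a side, and many families of
chord configurations become nonsymmetric operads in this way. To understand such
an operad, one looks for its generators, for their relations, and for the higher
relations between these. The operad is Koszul~\cite{GK94,LV12} when its relations
are quadratic and the higher ones have the lowest possible degrees.
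\smallskip

Giraudo~\cite{Gir17,Gir20,Gir23} gave a uniform source of such operads. A unitary
magma $\M$ yields an operad $\Cli\M$ spanned by $\M$-cliques, that is, by polygons
whose arcs are all labeled in $\M$. Conditions on labels, crossings, degrees,
inclusions, and cycles then produce a hierarchy of suboperads and quotients. His
main structural result concerns the suboperad $\NC\M$ of noncrossing cliques. For
finite $\M$, he found a binary and quadratic presentation of $\NC\M$ and proved
that it is Koszul~\cite[Theorems~4.2.8 and~4.2.9]{Gir17}. For $\Cli\M$ itself, he
described a minimal generating set, which is infinite as soon as $\M$ is
nontrivial. As far as we know, neither the relations of $\Cli\M$ nor the Koszulity
of the rest of the hierarchy have been determined.
\smallskip

Our main result settles the question of Koszulity for the whole hierarchy, with no
finiteness assumption on $\M$. It is displayed in Table~\ref{tab:main}. In
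particular $\Cli\M$ is always Koszul, and a member of the hierarchy is Koszul if
and only if it is quadratic.
\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
Operad & Koszul & Degree of the relations & Place \\ \hline\hline
$\Cli\M$, $\Lab_{B,E,D}\M$, $\Whi\M$, $\Cro_k\M$, $\WNC\M$ & yes & $2$
  & Theorem~\ref{thm:sub} \\
$\Bub\M$, $\Deg_0\M$, $\Mot\M$, $\Dis\M$, $\Luc\M$ & yes & $2$
  & Theorem~\ref{thm:quot} \\ \hline
$\Deg_k\M$, $k \geq 1$ & no & up to $2k+1$ & Theorem~\ref{thm:nonquad} \\
$\Inf\M$ & no & up to $4$ & Theorem~\ref{thm:nonquad} \\
$\Acy\M$, $\Pat\M$, $\Fo\M$ & no & unbounded & Theorem~\ref{thm:nonquad}
\end{tabular}
\smallskip
\caption{\footnotesize Koszulity in the hierarchy. Here $\M$ is any nontrivial
unitary magma for which the operad is defined. The bounds $2k+1$ and $4$ are
attained.}
\label{tab:main}
\end{table}
\smallskip

We also address the three questions that close~\cite{Gir17}. We give a
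presentation of the operad of involutions, which needs cubic relations. We define
a partial composition on noncrossing dual cliques that realizes the Koszul dual
$\NC\M^!$. Lastly, we describe the kernel of the morphism from $\Cli\Z$ to Loday's
operad of rational functions~\cite{Lod10}. This description is elementary, but the
structure of the image is harder to reach, since the kernel is not spanned by
cliques. The image consists of the functions with ``nice poles'' of
Chapoton~\cite[Remark~2.4]{Cha07}. We prove that it is not quadratic, whereas its
part of degree $\ell(n-1)$ in arity $n$ is Koszul for every $\ell \in \Z$, and is
the coproduct of a binary quadratic operad and a free operad. The closest results
we know are the freeness, as nonsymmetric operads, of the Lie operad~\cite{ST09}
and of the gravity operad~\cite{AP17,DV17}.
\smallskip

Our proofs compute bar homology, with trees written as dissections of polygons as
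in~\cite{DV17}. Reducing the Koszulity of a set-operad to the homology of
combinatorial complexes is in the spirit of Vallette~\cite{Val07}. Our
decomposition of a clique into cells is a form of the decomposition of Ptolemy
diagrams of Holm, J{\o}rgensen, and Rubey~\cite{HJR11}, and
Lemma~\ref{lem:inflation} is a case of the homology formula for inflated complexes
of Bj\"orner, Wachs, and Welker~\cite{BWW05}. We include short proofs of both.
\smallskip

Section~\ref{sec:tools} recalls the hierarchy and computes the homology of three
small complexes. Section~\ref{sec:cutting} describes all the ways to decompose a
clique. Section~\ref{sec:hierarchy} establishes Table~\ref{tab:main} and gives the
presentations of $\Cli\M$ (Theorem~\ref{thm:presentation}) and of the operad of
involutions (Proposition~\ref{prop:involutions}). Section~\ref{sec:dual} realizes
$\NC\M^!$ (Theorem~\ref{thm:dual}). Section~\ref{sec:rational} treats rational
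functions (Propositions~\ref{prop:kernel} and~\ref{prop:notquad}, and
Theorem~\ref{thm:rational}).

\subsubsection*{General notations and conventions}
The ground field $\K$ has characteristic zero. Operads are nonsymmetric, with
$\Oc(0) = 0$ and $\Oc(1) = \K$, and their generators have arities at least $2$. A
unitary magma $\M$ is a set with a product $\star$, not assumed associative, and a
two-sided unit $\one$. It has \Def{no nontrivial unit divisors} if
$a \star b = \one$ forces $a = b = \one$. Chain complexes of simplicial complexes
are augmented and graded by the number of vertices of the faces, so that joins
correspond to tensor products. A complex is \Def{$m$-concentrated} if its homology
vanishes in all degrees other than~$m$.

\section{Definitions and tools} \label{sec:tools}
We first recall the operads under study, and then collect the homological facts
that we need.

\subsection{Cliques and their operads}

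\subsubsection{Polygons and dissections}
The polygon of \Def{arity} $n \geq 2$ has vertices $1, \dots, n+1$, placed in this
order on a circle. Its \Def{arcs} are the pairs $(x,y)$ with $x < y$. The arc
$(i,i+1)$ is the $i$th \Def{edge} and $(1,n+1)$ is the \Def{base}. The edges and
the base are the \Def{sides}, and the other arcs are the \Def{diagonals}. The arcs
$(x,y)$ and $(x',y')$ \Def{cross} if $x < x' < y < y'$ or $x' < x < y' < y$. The
first \Def{includes} the second if $x \leq x' < y' \leq y$.

A \Def{dissection} $\Delta$ is a set of pairwise noncrossing diagonals. It divides
the polygon into \Def{cells}. We view a cell $c$ as a set of vertices and as a
polygon with base $(\min c, \max c)$. An arc is \Def{compatible} with $\Delta$ if
it crosses no element of $\Delta$, or equivalently if it is an arc of some cell.
Each element of $\Delta$ is an edge of one cell and the base of another. Hence
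dissections correspond to planar rooted trees with $n$ leaves and no unary node,
the cells being the internal nodes.

\subsubsection{The hierarchy}
The following operads are constructed in~\cite[Sections~2 and~3]{Gir17}. An
\Def{$\M$-clique} $\p$ assigns a label $\p(\alpha) \in \M$ to each arc $\alpha$ of
a polygon. An arc is \Def{solid} if its label is not $\one$. We write $\p_0$ and
$\p_i$ for the labels of the base and of the $i$th edge, and $T(a;b,c)$ for the
triangle with base $a$ and edges $b$, $c$. For $n \geq 2$, the space $\Cli\M(n)$
is spanned by the cliques of arity $n$. To form $\p \circ_i \q$, identify the base
of $\q$ with the $i$th edge of $\p$, give this arc the label $\p_i \star \q_0$,
and give the label $\one$ to the arcs that cross it.

Let $B,E,D \subseteq \M$ satisfy $\one \in B \cap D$ and $E \star B \subseteq D$.
The cliques with base, edges, and diagonals labeled in $B$, $E$, and $D$
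respectively span the suboperad $\Lab_{B,E,D}\M$. The case $B = E = \{\one\}$,
$D = \M$ is $\Whi\M$. The suboperad $\Cro_k\M$ is spanned by the cliques in which
each solid diagonal crosses at most $k$ solid diagonals. One sets
$\NC\M := \Cro_0\M$ and $\WNC\M := \Whi\M \cap \NC\M$. We also put
$\Cro_\infty\M := \Cli\M$.

The other operads are quotients. Each is specified by its \Def{allowed} cliques,
the remaining \Def{forbidden} cliques being set to zero.
\begin{center}\small
\begin{tabular}{l|l}
$\Bub\M$ & no diagonal is solid \\
$\Deg_k\M$ & each vertex is an end of at most $k$ solid arcs \\
$\Inf\M$ & no solid arc includes another one \\
$\Acy\M$ & the solid arcs form a forest \\
$\Pat\M$ & allowed in $\Deg_2\M$ and in $\Acy\M$ \\
$\Fo\M$ & in $\NC\M$ and allowed in $\Acy\M$ \\
$\Mot\M$ & in $\NC\M$ and allowed in $\Deg_1\M$ \\
$\Luc\M$ & allowed in $\Bub\M$ and in $\Deg_1\M$ \\
$\Dis\M$ & in $\WNC\M$ and allowed in $\Deg_1\M$
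\end{tabular}
\end{center}
Here $\Dis\M$ is a quotient of $\Whi\M$, and the others are quotients of $\Cli\M$.
Except for $\Bub\M$, they are defined only when $\M$ has no nontrivial unit
divisors, and we assume this whenever they appear.

\subsection{Bar complexes}

\subsubsection{Koszulity and degree of the relations}
The \Def{bar complex} of an operad $\Oc$ in arity $n \geq 2$ is
\begin{equation}
\BC(\Oc)(n) := \bigoplus_{\Delta} \ \bigotimes_{c \text{ cell of } \Delta}
\Oc(\# c - 1),
\end{equation}
where the summand of the dissection $\Delta$ has degree $\#\Delta$. This is one
less than the usual degree. The differential erases one diagonal and composes the
two adjacent factors, with the simplicial signs given by a total order on the
diagonals.

We use the following standard facts~\cite[Chapters~6 and~7]{LV12}. The homology
groups $H_0$ and $H_1$ of $\BC(\Oc)$ are isomorphic to a minimal space of
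generators and to a minimal space of relations between them. If $\Oc$ carries a
weight grading, positive in arities at least $2$, then $\Oc$ is quadratic on its
weight $1$ part and Koszul if and only if $H_j$ has weight $j+1$ for all $j$.

The \Def{degree} of a syntax tree is its number of internal nodes. Let $\rel(\Oc)$
be the least $r$ such that $\Oc$ has a presentation whose relations are
homogeneous of degrees at most $r$, or $\infty$ if there is none. A homogeneous
presentation identifies $\Oc$ with the graded operad associated with the powers of
its augmentation ideal. Therefore, if $\Oc$ is weight graded and generated in
weight $1$, then $\rel(\Oc)$ is the supremum of the weights occurring in $H_1$.

\subsubsection{Three complexes}
For a polygon $c$, let $K(c)$ be the chain complex of the simplicial complex of
its dissections. This simplicial complex is a sphere, dual to the
associahedron~\cite{Lee89}, so $K(c)$ is $(\# c - 3)$-concentrated. For a set $F$,
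let $K_F(c)$ be the analogous complex of the dissections whose diagonals are
labeled in~$F$.

\begin{Lemma} \label{lem:inflation}
If $F$ is nonempty, then $K_F(c)$ is $(\# c - 3)$-concentrated.
\end{Lemma}
\begin{proof}
Pick $f \in F$ and write the span of $F$ as $\K f \oplus W$, where $W$ consists of
the combinations whose coefficients sum to zero. Erasing a diagonal labeled in $W$
gives zero. Hence $K_F(c)$ is the direct sum, over the dissections $\Delta$, of
the complexes $W^{\otimes \Delta} \otimes \bigotimes_{c'} K(c')$, where $c'$ runs
over the cells of $\Delta$ and $W$ has degree $1$. Finally,
$\#\Delta + \sum_{c'} (\# c' - 3) = \# c - 3$.
\end{proof}

Let $A$ be a set of sides of $c$, called \Def{marked}. A vertex is \Def{bad} if
its two sides are marked. Let $K(c,A)$ be the quotient of $K(c)$ spanned by the
dissections having a diagonal at every bad vertex.

\begin{Lemma} \label{lem:marked}
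If at least two sides are unmarked, then $K(c) \to K(c,A)$ is a
quasi-isomorphism. Otherwise $K(c,A) = 0$.
\end{Lemma}
\begin{proof}
Suppose that at most one side is unmarked. Then all vertices are bad, except
possibly two adjacent ones. This settles the case of a triangle. If $\# c \geq 4$,
every triangulation has two nonadjacent ears, so every dissection misses a bad
vertex.

Otherwise at least three vertices are not bad. If no vertex is bad, there is
nothing to prove. If not, the kernel is the chain complex of $\bigcup_v \Gamma_v$,
where $v$ is bad and $\Gamma_v$ consists of the dissections with no diagonal at
$v$. Let $S$ be a nonempty set of bad vertices. Take two vertices outside $S$ that
enclose a maximal run of consecutive vertices of $S$. They form a diagonal, which
crosses no diagonal with ends outside $S$. So $\bigcap_{v \in S} \Gamma_v$ is a
cone. By Mayer--Vietoris, the kernel is acyclic.
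\end{proof}

Let $\mathfrak t$ be a finite tree, whose edges we call \Def{links}, with an
integer $r_v$ at each node $v$. For each link $e = \{v,w\}$, let $F_e$ be a set
containing two distinct elements $e_v$ and $e_w$. A \Def{state} assigns to some of
the links $e$ an element of $F_e$. The states form a simplicial complex, the join
of the sets $F_e$. Let $L(\mathfrak t, r)$ be the quotient of its chain complex
spanned by the states in which, for each node $v$, at least $r_v$ links $e$ are
assigned~$e_v$.

\begin{Lemma} \label{lem:tree}
If $\mathfrak t$ has $m$ links, then $L(\mathfrak t, r)$ is $m$-concentrated.
\end{Lemma}
\begin{proof}
We use induction on $m$, the case $m = 0$ being clear. Let $v$ be a leaf with link
$e = \{v,w\}$. Let $L'$ be the complex of $\mathfrak t - v$, and let $L''$ be the
same complex with $r_w$ lowered by $1$. If $r_v \geq 2$, then
$L(\mathfrak t,r) = 0$. If $r_v = 1$, it is $L'$ shifted by $1$. If $r_v \leq 0$,
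the states in which $e$ is unassigned or assigned $e_v$ span a subcomplex. It is
the cone of the identity of $L'$, hence acyclic. The quotient is a direct sum of
$L''$ and of copies of $L'$, all shifted by~$1$.
\end{proof}

\section{From cliques to simplicial complexes} \label{sec:cutting}
In this section we split the bar complexes of the hierarchy into one summand for
each clique.

\subsection{Cells of a clique}
A diagonal of a clique $\p$ is \Def{free} if no solid diagonal crosses it. It is
\Def{rigid} if it is free and no free diagonal crosses it. Thus a diagonal that is
both free and solid is rigid. A clique is \Def{prime} if it has no free diagonal.

The rigid diagonals form a dissection, whose cells we call the \Def{cells of
$\p$}. Every solid arc is an arc of one of them. A cell is \Def{open} if all its
diagonals are free and not solid, so triangles are open. It is \Def{closed} if it
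has at least four vertices and no free diagonal.

\begin{Lemma} \label{lem:cells}
Let $\p$ be an $\M$-clique.
\begin{enumerate}
\item[(i)] Every cell of $\p$ is open or closed.
\item[(ii)] A common side of two open cells is solid.
\item[(iii)] In a closed cell, every vertex is an end of a solid diagonal of the
cell, and every edge is included in a solid diagonal of the cell.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call a set of at least three vertices \Def{empty} if it lies weakly on one side of
each solid arc. If the convex hulls of two empty sets have a common interior
point, the two sets lie on the same side of each solid arc, so their union is
empty. For the same reason, the ends of two crossing free diagonals form an empty
set.

Let $Q$ be a maximal empty set. Its diagonals are free and not solid, and none is
rigid, as each is crossed by another one. A side of $Q$ that is a diagonal of $\p$
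is free. If a free diagonal crossed it, the two would span an empty set
overlapping $Q$ and not contained in $Q$, against maximality. Hence $Q$ is an open
cell. A free diagonal that is not rigid is a diagonal of an empty quadrilateral,
and so of a maximal empty set. The other cells therefore have no free diagonal,
which proves~(i). The union of two open cells sharing a non-solid side would be
empty. Since each empty set lies in a cell, (ii) follows.

Number the vertices of a closed cell $1, \dots, m$. The diagonal joining the two
neighbors of a vertex $v$ is crossed by a solid diagonal of the cell, which must
end at $v$. Suppose that no solid diagonal of the cell includes $(i,i+1)$. Looking
at the solid diagonals at $1$ and at $m$, we get $3 \leq i \leq m-3$. Then
$(1,i+1)$ is a free diagonal of the cell, a contradiction.
\end{proof}

\subsection{Cuttings}

\subsubsection{Suboperads}
Let $\Oc := \Lab_{B,E,D}\M \cap \Cro_k\M$ with $0 \leq k \leq \infty$. This covers
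$\Cli\M$ and all the suboperads of the hierarchy. For $\delta \in \M$, set
\begin{equation}
\Fac(\delta) := \{(a,b) \in E \times B : a \star b = \delta\}.
\end{equation}
A \Def{cutting} of a clique $\p$ of $\Oc$ is a dissection $\Delta$ made of free
diagonals, together with a pair $(a_d,b_d) \in \Fac(\p(d))$ for each
$d \in \Delta$. Its \Def{pieces} are the restrictions of $\p$ to the cells of
$\Delta$, where $d$ is relabeled $a_d$ as an edge and $b_d$ as a base. They belong
to $\Oc$. In an iterated composition of cliques of arities at least $2$, no arc is
glued twice. Hence the cuttings of $\p$ are exactly the trees of such cliques of
$\Oc$ that evaluate to $\p$.

The cuttings form a simplicial complex with vertices $(d,a_d,b_d)$. Writing
$\BC(\Oc)_\p$ for its chain complex, we have
$\BC(\Oc) = \bigoplus_\p \BC(\Oc)_\p$. By Lemma~\ref{lem:cells}, the simplicial
complex is a join, and
\begin{equation} \label{equ:join}
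\BC(\Oc)_\p \simeq
\bigotimes_{d \text{ rigid}} \bigl(\K\,\Fac(\p(d)) \to \K\bigr)
\otimes \bigotimes_{c \text{ open}} K_{\Fac(\one)}(c).
\end{equation}
A factor whose set $\Fac$ is empty is just $\K$ in degree $0$.

In each factor of the join, all maximal faces have the same size. So all maximal
cuttings of $\p$ have the same number of pieces, which we call the \Def{weight}
$w(\p)$. Maximal cuttings of $\p$ and $\q$ assemble into a maximal cutting of
$\p \circ_i \q$. Thus $w(\p \circ_i \q) = w(\p) + w(\q)$, and $\Oc$ is weight
graded and generated in weight $1$. For $\Oc = \Cro_k\M$, the cliques of weight
$1$ are the prime ones.

\subsubsection{Quotients}
A quotient $\Qc$ of $\Oc = \Cli\M$ or $\Oc = \Whi\M$ in the hierarchy inherits the
weight grading. Moreover $\BC(\Qc) = \bigoplus_\p \BC(\Qc)_\p$, where $\p$ runs
over all cliques of $\Oc$, forbidden ones included. Here $\BC(\Qc)_\p$ is the
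quotient of~\eqref{equ:join} spanned by the cuttings whose pieces are all allowed.
So $\Qc$ is Koszul as soon as each $\BC(\Qc)_\p$ is $(w(\p)-1)$-concentrated.

\section{Koszulity in the hierarchy} \label{sec:hierarchy}
We now prove the statements of Table~\ref{tab:main}, beginning with the
suboperads.

\subsection{The clique operad and its suboperads}

\subsubsection{Koszulity}

\begin{Theorem} \label{thm:sub}
For every unitary magma $\M$ and every $0 \leq k \leq \infty$, the operad
$\Lab_{B,E,D}\M \cap \Cro_k\M$ is quadratic and Koszul. In particular, so are
$\Cli\M$, $\Lab_{B,E,D}\M$, $\Whi\M$, $\Cro_k\M$, $\NC\M$, and $\WNC\M$.
\end{Theorem}
\begin{proof}
Each factor of~\eqref{equ:join} has homology only in its top degree. This is clear
for the factors of the rigid diagonals, and it is Lemma~\ref{lem:inflation} for
the others. By the K\"unneth formula, $\BC(\Oc)_\p$ is $(w(\p)-1)$-concentrated.
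\end{proof}

For instance, by~\cite[Section~5.3]{Gir17}, the operads of multi-tildes and of
double multi-tildes, made trivial in arity $1$, are of the form $\Cli\M$. They are
therefore Koszul.

\subsubsection{Presentation}
The rewrite rule used by Giraudo for triangles extends to all prime cliques.

\begin{Theorem} \label{thm:presentation}
For every unitary magma $\M$, the operads $\Cli\M$ and $\Cro_k\M$ are presented by
their prime cliques and the following relations. First,
\begin{equation} \label{equ:slide}
\p \circ_i \q = \p' \circ_i \q'
\end{equation}
whenever $\p$ and $\p'$ agree outside their $i$th edges, $\q$ and $\q'$ agree
outside their bases, and $\p_i \star \q_0 = \p'_i \star \q'_0$. Second, for all
$a,b_1,b_2,b_3 \in \M$,
\begin{equation} \label{equ:flip}
T(a;\one,b_3) \circ_1 T(\one;b_1,b_2) = T(a;b_1,\one) \circ_2 T(\one;b_2,b_3).
\end{equation}
These relations admit a convergent orientation.
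\end{Theorem}
\begin{proof}
Orient~\eqref{equ:slide} from left to right when $\q_0 \neq \one = \q'_0$; its
other instances follow from these. Orient~\eqref{equ:flip} from left to right.
Both rules preserve evaluations. The first lowers the number of non-root nodes
with a solid base. The second preserves this number and raises the sum of the
smaller ends of the diagonals of the dissection. So rewriting terminates.

The trees of primes evaluating to a given clique are its maximal cuttings. They
contain all rigid diagonals and triangulate each open cell. The first rule does
not apply exactly when all factorizations have the form $(\delta,\one)$. By
Lemma~\ref{lem:cells}(ii), the second rule acts only inside open cells. It then
does not apply exactly when each open cell is triangulated by the diagonals at its
last vertex. So each clique is the evaluation of exactly one normal form, and the
theorem follows.
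\end{proof}

\subsection{Koszul quotients}

\begin{Theorem} \label{thm:quot}
For every unitary magma $\M$, the operad $\Bub\M$ is quadratic and Koszul. If $\M$
has no nontrivial unit divisors, so are $\Deg_0\M$, $\Mot\M$, $\Dis\M$, and
$\Luc\M$.
\end{Theorem}
\begin{proof}
The operad $\Deg_0\M$ is the associative operad. Let $\Qc$ be one of the other
four. Two crossing solid diagonals always lie in the same piece, so
$\BC(\Qc)_\p = 0$ unless $\p$ is in $\NC\M$. By Lemma~\ref{lem:cells}, all cells of
such a clique are open, and its rigid diagonals are its solid ones. Let $m$ be
their number and let $h := \sum_c (\# c - 3)$. Then $w(\p) - 1 = m + h$, except
for $\Dis\M$. In that case solid diagonals cannot be cut and $w(\p) - 1 = h$.

A cutting consists of a \Def{state} $s$, which assigns factorizations to some of
the solid diagonals, and of a labeled dissection of each cell. For $\Bub\M$, its
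pieces are allowed exactly when $s$ cuts all solid diagonals. So
$\BC(\Bub\M)_\p$ is a direct sum of copies of $\bigotimes_c K_{\Fac(\one)}(c)$
shifted by $m$, and Lemma~\ref{lem:inflation} applies.

In the remaining cases $\Fac(\one) = \{(\one,\one)\}$. Given $s$, let $A_c(s)$ be
the set of solid sides of the cell $c$, except those that $s$ cuts with the factor
$\one$ on the side of $c$. If a piece has two solid arcs at a vertex, it has two
such arcs that are consecutive around this vertex. These are sides in $A_c(s)$ of
one cell $c$, with no cut between them. Conversely, two such sides are solid arcs
of one piece. Hence the cuttings with state $s$ whose pieces are allowed in
$\Deg_1\M$ span
\begin{equation} \label{equ:state}
\bigotimes_c K(c, A_c(s)),
\end{equation}
which is $h$-concentrated by Lemma~\ref{lem:marked}. For $\Dis\M$, only the empty
state occurs. For $\Luc\M$, we get the direct sum of the
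complexes~\eqref{equ:state}, shifted by $m$, over the states that cut all solid
diagonals. This settles both cases.

For $\Mot\M$, let $\mathfrak t$ be the tree of the cells of $\p$. To the link given
by a solid diagonal labeled $\delta$, attach the set $\Fac(\delta)$. For each
adjacent cell $c$, exactly one of its elements has the factor $\one$ on the side
of $c$, and the two elements $(\one,\delta)$ and $(\delta,\one)$ so obtained are
distinct. Let $r_c$ be $2$ minus the number of non-solid sides of $c$. Then
$L(\mathfrak t,r)$ is spanned by the states for which each cell has at least two
unmarked sides. By Lemma~\ref{lem:marked}, the projection from~\eqref{equ:join}
factors through a chain map
\begin{equation}
L(\mathfrak t,r) \otimes \bigotimes_c K(c) \to \BC(\Mot\M)_\p.
\end{equation}
Filter both sides by the size of the state. By the same lemma, this map is a
quasi-isomorphism on the graded pieces, hence a quasi-isomorphism. Its source is
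$(m+h)$-concentrated by Lemma~\ref{lem:tree}.
\end{proof}

\subsection{Nonquadratic quotients}

\subsubsection{Degree of the relations}

\begin{Lemma} \label{lem:bounds}
Let $\Qc$ be a quotient of $\Cli\M$ in the hierarchy, and let $r \geq 2$.
\begin{enumerate}
\item[(i)] If some forbidden clique of weight $r$ has only allowed pieces in all
its nonempty cuttings, then $\rel(\Qc) \geq r$.
\item[(ii)] If every forbidden clique has a cutting with a forbidden piece of
weight at most $r$, then $\rel(\Qc) \leq r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For a clique $\p$ as in~(i), $\BC(\Qc)_\p$ is the chain complex of a simplicial
complex with at least one vertex, deprived of its degree $0$ term. So
$H_1 \neq 0$ in weight $r$. In~(ii), the forbidden cliques of weight at most $r$
generate the ideal defining $\Qc$, and $\Cli\M$ is quadratic.
\end{proof}

To apply~(ii), note that the restriction of $\p$ to a subpolygon bounded by free
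diagonals and sides of $\p$ is a piece of a cutting. Indeed, one may put the
factor $\one$ outside along each bounding diagonal.

\begin{Theorem} \label{thm:nonquad}
Let $\M \neq \{\one\}$ be a unitary magma without nontrivial unit divisors, and
let $k \geq 1$. Then
\begin{equation}
\rel(\Deg_k\M) = 2k+1, \qquad \rel(\Inf\M) = 4,
\end{equation}
and $\rel(\Acy\M) = \rel(\Pat\M) = \rel(\Fo\M) = \infty$. In particular, none of
these operads is quadratic or Koszul.
\end{Theorem}
\begin{proof}
We start with the lower bounds. In the three cliques below no free diagonal is
solid, so cutting creates only non-solid sides.

The clique of arity $n \geq 3$ whose solid arcs are its sides has weight $n-1$ and
is forbidden in $\Acy\M$, $\Pat\M$, and $\Fo\M$. In a piece of a nonempty cutting,
the solid arcs form a proper subset of the sides, so the piece is allowed.
Lemma~\ref{lem:bounds}(i) applies for all~$n$.

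Next take the clique on $3k+4$ vertices with solid arcs $(1,3j)$ and
$(3j-1,3j+1)$, for $1 \leq j \leq k+1$. The vertex $1$ lies on $k+1$ solid arcs,
and every other vertex on one. The free diagonals are $(1,3j+1)$ and $(1,3j+2)$,
for $1 \leq j \leq k$, so the weight is $2k+1$. Each of them separates $(1,3)$
from $(1,3k+3)$. Thus $\rel(\Deg_k\M) \geq 2k+1$.

Finally take the clique on $8$ vertices with solid arcs $(1,7)$, $(2,8)$, $(3,5)$,
and $(4,6)$. Its free diagonals are $(2,6)$, $(2,7)$, $(3,6)$, and $(3,7)$, so its
weight is $4$. Each of them separates the first two solid arcs from the last two.
Thus $\rel(\Inf\M) \geq 4$.
\smallskip

We turn to the upper bounds. Let $\p$ be forbidden in $\Deg_k\M$, and let
$\alpha_0, \dots, \alpha_k$ be consecutive solid arcs around a vertex $v$. Consider
the cells whose angle at $v$ overlaps the sector from $\alpha_0$ to $\alpha_k$. By
Lemma~\ref{lem:cells}(iii), each closed one has some $\alpha_i$ as a diagonal, so
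at most $k+1$ are closed. By Lemma~\ref{lem:cells}(ii) and~(iii), two open ones
are separated by a solid arc at $v$, so at most $k$ are open. Replace each open
cell by the triangle formed by $v$ and its two neighbors in the cell. The union of
these closed cells and triangles is a piece of weight at most $2k+1$ containing
all the $\alpha_i$.

Let now $\p$ be forbidden in $\Inf\M$. Choose distinct solid arcs $\alpha$ and
$\beta$ such that $\alpha$ includes $\beta$ and no solid arc lies strictly between
them for inclusion. Let $c_0$ be the cell having $\alpha$ as its base or as a
diagonal. In the tree of cells, descend along a path $c_0, \dots, c_j$ to the cell
having $\beta$ as an edge or as a diagonal. The bases of $c_1, \dots, c_j$ lie
strictly between $\alpha$ and $\beta$, so they are not solid. Hence no two
consecutive cells of the path are open. By Lemma~\ref{lem:cells}(iii), no $c_i$
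with $0 < i < j$ is closed. So the path has at most two closed cells and at most
one open cell. In an open $c_i$, keep only the triangle or quadrilateral spanned
by its base and its edge including $\beta$. We obtain a piece of weight at most
$4$ containing $\alpha$ and $\beta$. Lemma~\ref{lem:bounds}(ii) concludes in both
cases.
\end{proof}

\subsubsection{The operad of involutions}
The cliques of $\Deg_1\M$ are partial matchings of the vertices, with pairs colored
in $\M \setminus \{\one\}$. For $\#\M = 2$, they are involutions. Call such a
clique a \Def{connected diagram} if it is a perfect matching with at least two
chords and the crossing graph of its chords is connected.

\begin{Proposition} \label{prop:involutions}
The operad $\Deg_1\M$ is minimally generated by the triangles with at most one
solid side and the connected diagrams. It is presented by the following relations:
\begin{enumerate}
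\item[(i)] \eqref{equ:slide} and~\eqref{equ:flip}, with forbidden primes replaced
by zero;
\item[(ii)] $\p \circ_i \q = 0$, whenever this clique is forbidden;
\item[(iii)] for $T := T(\one;\one,\one)$, all connected diagrams $\p$ and $\q$,
and all $i$,
\begin{equation}
\p \circ_i (T \circ_1 \q) = \p \circ_i (T \circ_2 \q)
= (T \circ_2 \q) \circ_1 \p = 0.
\end{equation}
\end{enumerate}
\end{Proposition}
\begin{proof}
The allowed primes form a minimal generating set. By Lemma~\ref{lem:cells}(iii),
those of arity at least $3$ are perfect matchings by diagonals. If such a matching
has a free diagonal, there are chords on both sides of it, so the crossing graph
is disconnected. Conversely, the components of the crossing graph form a
noncrossing partition of the vertices. If there are several, one is an interval,
and the arc joining its ends is a free diagonal.

By Theorem~\ref{thm:presentation} and the proof of Theorem~\ref{thm:nonquad}, it is
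enough to add to~(i) and~(ii) the vanishing of the trees in which two connected
diagrams are glued to two sides of a triangle. These trees do vanish, since the
two sides share a vertex. If the triangle has a solid side, this already follows
from~(ii). The remaining trees are those of~(iii).
\end{proof}

\section{The Koszul dual of the noncrossing operad} \label{sec:dual}
Here $\M$ is finite. We supply the partial composition that is missing from
Giraudo's description of $\NC\M^!$.

\subsection{Dual cliques}
A \Def{dual $\M$-clique} is an $\M^2$-clique whose sides have labels $(a,a)$ and
whose solid diagonals have labels $(a,b)$ with $a \neq b$. We abbreviate the label
$(a,a)$ of a side to $a$. By~\cite[Propositions~4.5.1 and~4.5.5]{Gir17}, the
dimension of $\NC\M^!(n)$ is the number of noncrossing dual cliques of arity $n$,
and $\NC\M^!$ is generated by the triangles subject to the following relations.
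For $x,y_1,y_2,y_3,\delta \in \M$, set
\begin{equation}
S_1^\delta := \sum_{a \star b = \delta} T(x;a,y_3) \circ_1 T(b;y_1,y_2), \qquad
S_2^\delta := \sum_{a \star b = \delta} T(x;y_1,a) \circ_2 T(b;y_2,y_3).
\end{equation}
Then $S_1^\delta = S_2^\delta = 0$ for $\delta \neq \one$, and
$S_1^{\one} = S_2^{\one}$.

\subsection{Partial composition}
For $b \neq \one$, put $\langle a,b \rangle := (a,b)$ if $a \neq b$, and
$\langle b,b \rangle := (b,\one)$. This is a bijection from
$\M \times (\M \setminus \{\one\})$ to the set of labels of solid diagonals. Let
$\p$ and $\q$ be noncrossing dual cliques of arities at least $2$. Denote by
$G[\lambda]$ the result of gluing the base of $\q$ to the $i$th edge of $\p$ and
labeling the common arc by $\lambda$. Put $G_{\one} := G[(\one,\one)]$, and
$G_\delta := 0$ for $\delta \neq \one$. With $a := \p_i$ and $b := \q_0$, define
\begin{equation} \label{equ:dual}
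\p \circ_i \q :=
\begin{cases}
G[\langle a,b \rangle] & \text{if } b \neq \one, \\[1mm]
G_a - \displaystyle\sum_{a' \star b' = a,\ b' \neq \one} G[\langle a',b' \rangle]
& \text{if } b = \one.
\end{cases}
\end{equation}

\begin{Theorem} \label{thm:dual}
With a unit in arity $1$ and the partial composition~\eqref{equ:dual}, the span of
the noncrossing dual $\M$-cliques is an operad isomorphic to $\NC\M^!$.
\end{Theorem}
\begin{proof}
The common arc receives a linear combination of labels that depends only on $a$
and $b$. It becomes a diagonal, so later compositions neither use nor change it.
The operad axioms follow.

Let $a$ and $b$ vary while all other labels of $\p$ and $\q$ stay fixed. The only
factorization of $\delta$ with $b = \one$ is $(\delta,\one)$, so~\eqref{equ:dual}
gives
\begin{equation} \label{equ:sum}
\sum_{a \star b = \delta} \p \circ_i \q = G_\delta.
\end{equation}
Hence the triangles satisfy the relations of $\NC\M^!$. A noncrossing dual clique
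of arity at least $3$ has a free diagonal, so it has the form
$G[\langle a,b \rangle]$ or $G_{\one}$. By~\eqref{equ:dual} and~\eqref{equ:sum},
it is a sum of compositions of smaller ones. So the triangles generate, and we get
a surjective morphism from $\NC\M^!$. It is bijective because the dimensions
agree.
\end{proof}

\section{Operads of rational functions} \label{sec:rational}
We finally study the quotient of $\Cli\Z$ obtained by evaluating cliques as
rational functions.

\subsection{The morphism and its kernel}
Loday's operad~\cite{Lod10} has $\K(u_1,\dots,u_n)$ in arity $n$. For $g$ of arity
$m$, its partial composition is
\begin{equation}
f \circ_i g := f(u_1,\dots,u_i + \dots + u_{i+m-1},\dots,u_{n+m-1})\,
g(u_i,\dots,u_{i+m-1}).
\end{equation}
Write $u_i = t_{i+1} - t_i$, and $u_e := t_y - t_x$ for an arc $e = (x,y)$. The map
$\Fr(\p) := \prod_e u_e^{\p(e)}$ is an operad morphism defined on
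$\Cli\Z$~\cite[Section~2.2]{Gir17}. Let $\Rat$ be its image. Then $\Rat(1) = \K$,
and for $n \geq 2$, $\Rat(n)$ is the ring $\K[u_1,\dots,u_n]$ with all the $u_e$
inverted. For $\ell \in \Z$, the homogeneous functions of degree $\ell(n-1)$ in
$\Rat(n)$ form a suboperad $\Rat_\ell$.

Let $\p + \alpha$ be the clique obtained by adding $1$ to the label of the arc
$\alpha$. When $\alpha$ is a diagonal or the base, set
\begin{equation}
\varrho(\p,\alpha) := (\p + \alpha) - \sum_{\varepsilon} (\p + \varepsilon),
\end{equation}
where $\varepsilon$ runs over the edges included in $\alpha$.

\begin{Proposition} \label{prop:kernel}
The kernel of $\Fr$ is spanned by the elements $\varrho(\p,\alpha)$. As an operad
ideal, it is generated by those for which $\p$ or $\p + \alpha$ is prime.
\end{Proposition}
\begin{proof}
For $n \geq 2$, identify $\Cli\Z(n)$ with the ring of Laurent polynomials in
variables $z_e$, so that $\Fr$ is the ring morphism $z_e \mapsto u_e$. On
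polynomials, its kernel is generated by the
$z_\alpha - \sum_\varepsilon z_\varepsilon$. Localizing gives the first assertion.

Suppose that neither $\p$ nor $\p + \alpha$ is prime. The arc $\alpha$ is solid in
at least one of them, so $\p$ has a free diagonal $d$ that does not cross
$\alpha$. Write $\p = \p' \circ_i \p''$ along $d$. If $\alpha$ does not strictly
include $d$, then $\varrho(\p,\alpha)$ is $\varrho(\p',\alpha) \circ_i \p''$ or
$\p' \circ_i \varrho(\p'',\alpha)$. Otherwise it is
$\varrho(\p',\alpha) \circ_i \p'' + \p' \circ_i \varrho(\p'',d)$. We conclude by
induction on the arity.
\end{proof}

\subsection{Splitting the bar complex}
Fix a polygon with $N = n+1 \geq 3$ vertices. For a dissection $\Delta$, let
$A(\Delta)$ be the ring $\K[u_1,\dots,u_n]$ with $u_e$ inverted for the arcs $e$
compatible with $\Delta$. Let $C := \bigoplus_\Delta A(\Delta)$, graded by
$\#\Delta$. Its differential is the signed sum of the inclusions
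$A(\Delta) \subseteq A(\Delta \setminus \{d\})$.

\begin{Lemma} \label{lem:barrat}
The complex $\BC(\Rat_\ell)(n)$ is isomorphic to the direct summand of $C$ formed
by the homogeneous functions of degree $\ell(n-1)$.
\end{Lemma}
\begin{proof}
Composition along $\Delta$ multiplies functions attached to the cells, and it
commutes with the differentials. We must show that it maps
$\bigotimes_c \Rat_\ell(\# c - 1)$ bijectively onto the degree $\ell(n-1)$ part of
$A(\Delta)$. Dividing the factor of $c$ by $u_e^{\ell(\# c - 2)}$, where $e$ is the
base of $c$, we may assume that $\ell = 0$.

The degree $0$ part of $A(\Delta)$ is the coordinate ring of the affine variety of
tuples $(t_1,\dots,t_N)$ with $t_1 = 0$, $t_N = 1$, and distinct coordinates in
each cell. Normalize each cell by the affine map sending the ends of its base to
$0$ and $1$. This defines a morphism to the product of the analogous varieties of
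the cells. It is an isomorphism, whose inverse places the cells one after the
other, starting from the root.
\end{proof}

The \Def{type} of a graph on the $N$ vertices is its partition into connected
components. For a set partition $\pi$, let $V_\pi(\Delta)$ be the span of the
functions $\prod_{e \in F} u_e^{-1}$, where $F$ is a forest of type $\pi$ whose
arcs are compatible with $\Delta$. These spaces form a subcomplex
$C_\pi := \bigoplus_\Delta V_\pi(\Delta)$ of~$C$.

We use the following theorem of Brion and Vergne~\cite[Theorem~1]{BV99}, valid over
any field of characteristic zero. Invert, in a polynomial ring, finitely many
linear forms that span the space of all linear forms. The resulting ring is
$G \oplus NG$. Here $NG$ is spanned by the fractions whose denominators are
products of forms that do not span. The space $G$ is freely generated, over the
differential operators with constant coefficients, by the span of the inverses of
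the products of the forms of a basis.

\begin{Lemma} \label{lem:flats}
There are spaces $U_\pi$ of differential operators, containing $1$ and independent
of $\Delta$, such that applying the operators gives an isomorphism
\begin{equation}
\bigoplus_\pi U_\pi \otimes V_\pi(\Delta) \to A(\Delta)
\end{equation}
for every $\Delta$. In particular $C \simeq \bigoplus_\pi U_\pi \otimes C_\pi$.
\end{Lemma}
\begin{proof}
Given $\pi$, take as coordinates the $s_x := t_x - t_{\min B}$, where $B$ is a
block and $x \in B \setminus \{\min B\}$, and the $v_B := t_{\min B} - t_1$, where
$1 \notin B$. Set $U_\pi := \K[v] \otimes \K[\partial/\partial s]$. The forms $u_e$
along a forest of type $\pi$ are a basis of the span of the $s_x$. So the image of
$U_\pi \otimes V_\pi(\Delta)$ is spanned by the $P(v) \prod_{e \in F} u_e^{-k_e}$,
where $P$ is a polynomial, $F$ is a compatible forest of type $\pi$, and all
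$k_e \geq 1$.

By partial fractions, $A(\Delta)$ is spanned by fractions whose denominators are
supported on compatible forests $F$. Expand a numerator in $v$ and in the $u_e$,
$e \in F$. Each term is in the image or has a smaller forest. Surjectivity follows
by induction.

Suppose that a nonzero element $\sum_\pi \xi_\pi$ maps to zero, and choose $\pi$
maximal for coarsening with $\xi_\pi \neq 0$. In the coordinates of $\pi$, expand
all functions by their degree in $s$ over the field $\K(v)$. If $e$ does not lie
in a block of $\pi$, then $u_e^{-1}$ is a power series in $s$. If $\pi' \neq \pi$
and $\xi_{\pi'} \neq 0$, then $\pi'$ is not coarser than $\pi$. So the arcs of a
forest of type $\pi'$ that lie in blocks of $\pi$ do not span the $s_x$. All
homogeneous terms of the image of $\xi_{\pi'}$ thus lie in $NG$, while the image of
$\xi_\pi$ lies in $G$. The latter image is therefore zero, and the freeness of $G$
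gives $\xi_\pi = 0$, a contradiction.
\end{proof}

When the ends of an arc $e$ lie in one block of $\pi$, let $\Spl(\pi,e)$ be the set
of partitions obtained by splitting this block into two parts that separate these
ends.

\begin{Lemma} \label{lem:split}
Multiplication by $u_e$ is an injection
$V_\pi(\Delta) \to \bigoplus_{\pi' \in \Spl(\pi,e)} V_{\pi'}(\Delta)$. It is
bijective if $e$ is compatible with~$\Delta$.
\end{Lemma}
\begin{proof}
The sum is direct by Lemma~\ref{lem:flats}. In a forest of type $\pi$, $u_e$ is a
signed sum of the forms along the path joining the ends of $e$. Deleting an arc of
this path gives a forest with type in $\Spl(\pi,e)$. Conversely, adding $e$ to a
forest with type in $\Spl(\pi,e)$ gives a forest of type~$\pi$.
\end{proof}

\subsection{Vanishing of the homology}
A partition is \Def{sparse} if no block contains both ends of a side, and
\Def{discrete} if all its blocks are singletons. Two blocks \Def{cross} if an arc
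within one crosses an arc within the other. This defines the \Def{crossing graph}
of a partition.

\begin{Lemma} \label{lem:disconnected}
If $\pi$ is sparse and not discrete, and its crossing graph is disconnected, then
$C_\pi$ is acyclic.
\end{Lemma}
\begin{proof}
Let $W(\Delta)$ be the complex spanned by the graphs of type $\pi$ compatible with
$\Delta$. Its differential is the signed sum of the deletions of one arc that
preserve the type. If nonzero, it is the chain complex of a simplex relative to
the crosscut complex of a geometric lattice. By Folkman's theorem~\cite{Fol66}, it
has homology only in the degree of the forests. This homology is the span of the
forests modulo the boundaries of the graphs with one cycle. These boundaries are
the Orlik--Solomon relations, which generate all linear relations between the
forms $\bigwedge_{e \in F} du_e/u_e$ (see~\cite{OS80} and~\cite[Section~4]{BV99}).
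Dividing these forms by $\bigwedge_x ds_x$, we see that $W(\Delta)$ is a resolution
of $V_\pi(\Delta)$, compatible with the inclusions.

So $C_\pi$ is quasi-isomorphic to the total complex of
$\bigoplus_\Delta W(\Delta)$. Filter the latter by the number of arcs of the graph.
The graded complex has one summand for each graph $H$ of type $\pi$. Viewing $H$
as the set of solid arcs of a clique, this summand is the chain complex of the
dissections by free diagonals.

The components of the crossing graph form a noncrossing partition. So the boundary
of the polygon splits into two nonempty intervals, each a union of blocks. One of
them contains a block that is not a singleton, and hence has at least three
vertices. The arc joining its ends is a free diagonal of $H$. Moreover $H$ has a
solid diagonal. So the whole polygon is neither an open nor a closed cell, and by
Lemma~\ref{lem:cells}, $H$ has a rigid diagonal. The summand of $H$ is then the
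chain complex of a cone.
\end{proof}

\begin{Proposition} \label{prop:vanishing}
If $\pi$ is sparse and not discrete, then $C_\pi$ is $0$-concentrated.
\end{Proposition}
\begin{proof}
We use induction on $N$ and, for fixed $N$, descending induction on the number of
blocks. By Lemma~\ref{lem:disconnected}, we may assume that the crossing graph is
connected. Being sparse, $\pi$ has at least two blocks, so it has no singleton.
Choose a block $B$ whose removal leaves the crossing graph connected, for instance
a leaf of a spanning tree. Let $x < y$ be consecutive elements of $B$, and let
$e := (x,y)$.

Let $\Phi$ be the set of diagonals crossing $e$. Each has an \Def{inner} end $a$,
with $x < a < y$ and so $a \notin B$, and an \Def{outer} end $b$. Order $\Phi$
lexicographically, first by $a$, and then by $b$ along
$x-1, \dots, 1, N, \dots, y+1$. Noncrossing elements of $\Phi$ are then ordered as
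they meet $e$ from $x$ to $y$.

Lemma~\ref{lem:split} gives an exact sequence of complexes
\begin{equation} \label{equ:ses}
0 \to C_\pi \xrightarrow{\ u_e\ } \bigoplus_{\pi' \in \Spl(\pi,e)} C_{\pi'}
\to Q \to 0.
\end{equation}
Each $\pi'$ is sparse and not discrete, so the middle term is $0$-concentrated by
induction. It remains to prove that $H_j(Q) = 0$ for $j \geq 2$. For disjoint
subsets $\Sigma$ and $\Psi$ of $\Phi$, let $C_{\pi'}[\Sigma;\Psi]$ be the
subquotient of $C_{\pi'}$ indexed by the dissections that contain $\Sigma$ and are
disjoint from $\Psi$.
\smallskip

\emph{Step 1. If $\pi' \in \Spl(\pi,e)$ and $\Sigma \neq \emptyset$, then
$C_{\pi'}[\Sigma;\emptyset]$ is $\#\Sigma$-concentrated.}
We may assume that $\Sigma$ is a dissection. Applying Lemma~\ref{lem:split}
repeatedly along its diagonals, we write the complex as a direct sum of complexes
$C_\sigma[\Sigma;\emptyset]$. Here no diagonal of $\Sigma$ lies within a block of
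$\sigma$, and $\pi'$ is recovered from $\sigma$ by merging blocks along some
diagonals of $\Sigma$.

Consider a nonzero summand, and a forest $F$ of type $\sigma$ compatible with
$\Sigma$. A path of $F$ with both ends in a cell $c$ of $\Sigma$ stays in $c$, for
otherwise it would connect the ends of a diagonal of $\Sigma$. So the restriction
of $F$ to $c$ has type $\sigma|_c$. Replacing these restrictions by any forests of
the same types changes neither the components nor the number of arcs, and so gives
again a forest of type $\sigma$. As the forms along a forest are linearly
independent, multiplication identifies $C_\sigma[\Sigma;\emptyset]$ with
$\bigotimes_c C_{\sigma|_c}$ shifted by $\#\Sigma$.

Each $\sigma|_c$ is sparse. By induction on $N$, it is enough to show that a cell
$c$ on which $\sigma$ is discrete is a triangle. A vertex of such a cell that is
not an end of a diagonal of $\Sigma$ is isolated in $F$. It is then a singleton of
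$\pi'$, so it is $x$ or $y$. Since the diagonals of $\Sigma$ all cross $e$, the
cells form a chain. If $c$ is the first or the last cell, it consists of the ends
of one diagonal and of one of $x$ and $y$, so it is a triangle.

Otherwise $c$ consists of the inner ends $a$, $a'$ and of the outer ends $b$, $b'$
of two consecutive diagonals of $\Sigma$. Suppose that these four vertices are
distinct. Then $\{a,a'\}$ and $\{b,b'\}$ are sides of the polygon, and removing
them splits the boundary into two intervals. No diagonal of $\Sigma$ joins these
intervals. No arc of $F$ does either, since it would be an arc of $c$. So each
block of $\pi'$, and in particular each block of $\pi$ other than $B$, lies in one
of the intervals. But $a$ and $a'$ lie in different intervals and are not in $B$.
This contradicts the choice of~$B$.
\smallskip

\emph{Step 2. The same holds for all $C_{\pi'}[\Sigma;\Psi]$ with
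$\Sigma \neq \emptyset$.}
These complexes vanish below degree $\#\Sigma$. For
$d \in \Phi \setminus (\Sigma \cup \Psi)$, there is an exact sequence
\begin{equation}
0 \to C_{\pi'}[\Sigma;\Psi \cup \{d\}] \to C_{\pi'}[\Sigma;\Psi]
\to C_{\pi'}[\Sigma \cup \{d\};\Psi] \to 0.
\end{equation}
The claim follows from Step~1 and the long exact sequence, by induction
on~$\#\Psi$.
\smallskip

\emph{Step 3. The complex $Q$ is $1$-concentrated.}
Let $Q(\Delta)$ be the summand of $Q$ indexed by $\Delta$. By
Lemma~\ref{lem:split}, it vanishes unless $\Delta$ meets $\Phi$. Filter $Q$ by the
least element $d$ of $\Delta \cap \Phi$, which can only increase when a diagonal is
erased. Let $a$ and $b$ be the inner and outer ends of $d$. Every path from $x$ to
$y$ compatible with $\Delta$ passes through $a$ or $b$, and $a \notin B$.

If $b \notin B$, then $V_\pi(\Delta) = 0$, so $Q(\Delta)$ is the direct sum of all
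the $V_{\pi'}(\Delta)$.

If $b \in B$, write $\Spl(\pi,e) = S_x \sqcup S_y$ according to whether $b$ is in
the block of $x$ or in that of $y$. For $f \in V_\pi(\Delta)$, we have
\begin{equation}
u_e f = (t_b - t_x) f + (t_y - t_b) f.
\end{equation}
In a compatible forest of type $\pi$, the path from $x$ to $y$ goes through $b$.
So these two terms are the components of $u_e f$ along $S_y$ and along $S_x$. The
arc joining $x$ and $b$ is compatible with $\Delta$, because a diagonal of $\Delta$
crossing it would belong to $\Phi$ and precede $d$. By Lemma~\ref{lem:split}, the
map $f \mapsto (t_b - t_x) f$ is therefore a bijection onto
$\bigoplus_{\pi' \in S_y} V_{\pi'}(\Delta)$. Hence
$\bigoplus_{\pi' \in S_x} V_{\pi'}(\Delta)$ projects isomorphically onto
$Q(\Delta)$.

In both cases, the graded piece of $Q$ indexed by $d$ is a direct sum of complexes
$C_{\pi'}[\{d\};\Psi]$, where $\Psi$ is the set of predecessors of $d$. They are
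$1$-concentrated by Step~2, and so is $Q$.
\end{proof}

\subsection{Koszulity}

\begin{Theorem} \label{thm:rational}
For every $\ell \in \Z$, the operad $\Rat_\ell$ is quadratic and Koszul. It is the
coproduct of a binary quadratic operad generated by $\Rat_\ell(2)$ and of a free
operad generated in arities at least~$3$.
\end{Theorem}
\begin{proof}
The sides of the polygon are compatible with every dissection. By
Lemma~\ref{lem:split}, each $C_\pi$ is therefore a direct sum of complexes
$C_\sigma$ with $\sigma$ sparse. If $\sigma$ is discrete, then $C_\sigma$ is the
complex of all dissections, which is $(n-2)$-concentrated. Otherwise it is
$0$-concentrated by Proposition~\ref{prop:vanishing}. By Lemmas~\ref{lem:barrat}
and~\ref{lem:flats},
\begin{equation}
H_j\bigl(\BC(\Rat_\ell)(n)\bigr) = 0 \qquad \text{unless } j = 0
\text{ or } j = n-2.
\end{equation}
Choose a minimal space of generators. As $H_1$ lives in arity $3$, the ideal of
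relations is generated in arity $3$. By minimality, a relation of arity $3$
involves only trees with two binary nodes. This gives the coproduct decomposition,
and a weight grading in which $H_0$ has weight $1$. In arity $n$, the degree $n-2$
part of the bar complex consists of triangulations decorated by binary elements.
It has weight $n-1$, so $\Rat_\ell$ is Koszul.
\end{proof}

The homogeneity assumption cannot be dropped.

\begin{Proposition} \label{prop:notquad}
The operad $\Rat$ has no homogeneous presentation. In particular, it is not
quadratic.
\end{Proposition}
\begin{proof}
Such a presentation would give a weight grading in which $\Rat(2)$ has weight $1$.
The weight $1$ part $W$ of $\Rat(3)$ would be a complement of the space
$A(\{(1,3)\}) + A(\{(2,4)\})$ of decomposable elements. By Lemma~\ref{lem:flats},
this space does not contain $u_{(1,3)}^{-1} u_{(2,4)}^{-1}$, so $W \neq 0$.

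Let $\mu \in \Rat(2)$ be the constant function $1$. For $f \in W$, the element
$(u_i f) \circ_i \mu = f \circ_i (u_1 + u_2)$ has weight $2$. The map
$g \mapsto g \circ_i \mu$ is injective and raises weights by $1$, so
$u_i f \in W$. Hence $u_{(1,3)}^k f \in W$ for all $k \geq 0$. For large $k$, this
function lies in $A(\{(2,4)\})$. Thus $f = 0$, a contradiction.
\end{proof}

\section*{Conclusion and perspectives}
Koszulity is now decided throughout the hierarchy of clique operads. Crossings and
infinite magmas are no obstacle to it. It fails exactly when a condition on
degrees, inclusions, or cycles cannot be tested on two adjacent generators.
\smallskip

Several questions remain. For the operads of Theorem~\ref{thm:nonquad}, we have not
computed the higher homology of the complexes $\BC(\Qc)_\p$, which would give the
generators of their minimal models. We also leave open Giraudo's problems of
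describing the operad of involutions on standard Young tableaux and on his
alternative bases.
\smallskip

The proof of Theorem~\ref{thm:rational} does not exhibit a basis of the free
generators of $\Rat_\ell$. It would be good to have one, comparable to the prime
chord diagrams of~\cite{AP17}. Finally, we have treated the morphism to rational
functions only for the magma $\Z$ with its identity grading, and other $\Z$-graded
magmas remain to be studied.

\end{document}
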